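\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H}
\newcommand{\gra}{\nabla_{\He^n}}
\newcommand{\BB}{\mathfrak B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Density estimates in the Heisenberg group]
{A short proof of the Ginzburg-Landau density estimates
in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the density estimates of Birindelli and
Valdinoci for local minimizers of a double-well energy in the
Heisenberg group. One comparison function yields both the energy
bound and the volume bound, for all admissible potentials at once.

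The argument is self-contained. It needs no barrier, covering
argument, recursion lemma or regularity theory, and an elementary
average over translations takes the place of the Sobolev inequality.
\end{abstract}

\maketitle

\tableofcontents

\section*{Set up and notation}

Let $n\geq1$ and $Q=2n+2$. Points of the Heisenberg group $\He^n$
are written $\xi=(z,t)=(x,y,t)\in\R^n\times\R^n\times\R$, and the
product is\footnote{The sign of the bilinear term is opposite to the
one printed in the arXiv version of [BV08]. It is the sign for which
$X_k$ and $Y_k$ are left invariant, as required there.}
$$ (z,t)\circ(z',t')=\big(z+z',\;t+t'+2(y\cdot x'-x\cdot y')\big). $$
The horizontal gradient $\gra=(X_1,\dots,X_n,Y_1,\dots,Y_n)$ is made
of the left invariant fields $X_k=\partial_{x_k}+2y_k\partial_t$ and
$Y_k=\partial_{y_k}-2x_k\partial_t$. Thus, for smooth $f$ and
$h\in\R^{2n}$,
\begin{equation}\label{flow}
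\frac{d}{d\tau}f\big(\xi\circ(\tau h,0)\big)
=h\cdot(\gra f)\big(\xi\circ(\tau h,0)\big).
\end{equation}
The gauge $\rho(\xi)=(|z|^4+t^2)^{1/4}$ satisfies
$|\gra\rho|=|z|/\rho\leq1$ away from the origin. The Kor\'anyi balls
are $\BB_r=\{\rho\leq r\}$ and $\BB_r(\xi_0)=\xi_0\circ\BB_r$.

We write $\chi_E$ for the indicator of a set $E$ and $|E|$ for its
Lebesgue measure. This measure is invariant under left and right
translations, and $|\BB_r|=|\BB_1|\,r^Q$. The norm of $L^1(\He^n)$ is
$\|\cdot\|_1$.

The space $S^{1,p}$ consists of the $L^p$ functions whose horizontal
gradient is in $L^p$. About it we use only the product and chain
rules, and approximation by smooth functions.

\section{Statement of results}

For a domain $\Omega\subseteq\He^n$, consider the energy
$$ \cF_\Omega(u)=\int_\Omega|\gra u|^2+F(\xi,u)\,d\xi . $$
The potential $F$ is a Borel function with the following properties,
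uniformly in $\xi$:
\begin{itemize}
\item $0\leq F\leq{\rm const}$, and $F(\xi,\pm1)=0$;
\item $F(\xi,s)\geq\gamma(\theta)>0$ whenever $|s|\leq\theta<1$;
\item for some $d\in[0,2]$ and $\ell\in(0,1)$:
\begin{itemize}
\item $F(\xi,s)\geq{\rm const}\,(1-|s|)^d$ when $\ell<|s|<1$;
\item if $d>0$, then $F(\xi,-1+\tau)$ and $F(\xi,1-\tau)$ are
nondecreasing in $\tau\in(0,\ell)$.
\end{itemize}
\end{itemize}
We call $n$, $\gamma$, $d$, $\ell$ and the two positive constants
above the structural constants. Every potential allowed in [BV08] has
these properties, in particular the models $q(\xi)(1-s^2)^2$ (for
$|s|\leq1$) and $q(\xi)\chi_{(-1,1)}(s)$, with $q$ between two
positive constants. That paper also assumes local Lipschitz
continuity in $s\in(-1,1)$, a lower bound on $|F_s|$ near the wells
if $d>0$, and convexity near the wells if $d=2$. These further
assumptions will not be needed.

A function $u\in S^{1,2}_{\rm loc}(\Omega)$ of finite energy is a
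local minimizer in $\Omega$ if
$\cF_\Omega(u)\leq\cF_\Omega(u+\varphi)$ for all $\varphi\in S^{1,2}$
with compact support in $\Omega$. This is the notion used in the
proofs of [BV08]; see Remark~\ref{smooth} about smooth $\varphi$.

Our purpose is to prove the main density theorem of Birindelli and
Valdinoci, Theorem~1.1 of [BV08].

\begin{thm}\label{main}
Let $\delta>0$, and let $u:\Omega\to[-1,1]$ be a local minimizer of
$\cF$ in $\Omega$.
\begin{itemize}
\item[(i)] There is $c>0$, depending only on $\delta$ and the
structural constants, such that
$$ \cF_{\BB_r(\xi_0)}(u)\leq c\,r^{Q-1} $$
whenever $r\geq1$ and $\BB_{r+\delta}(\xi_0)\subseteq\Omega$.
\item[(ii)] Given $\theta_0\in(0,1)$ and $K,\mu_0>0$, there are
$c^\star,r_0>0$, depending only on these three numbers and the
structural constants, with the following property. If
$|\theta|\leq\theta_0$ and
\begin{equation}\label{start}
\big|\BB_K(\xi_0)\cap\{u\geq\theta\}\big|\geq\mu_0,
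\end{equation}
then
$$ \big|\BB_r(\xi_0)\cap\{u\geq\theta\}\big|\geq c^\star r^Q $$
whenever $r\geq r_0$ and $\BB_{r+\delta}(\xi_0)\subseteq\Omega$.
The same holds with $\{u\leq\theta\}$ in place of $\{u\geq\theta\}$
in both the hypothesis and the conclusion.
\end{itemize}
\end{thm}

Estimates of this kind originate with Caffarelli and C\'ordoba
[CC95], who compare $u$ with the minimum of $u$ and a radial barrier.
The proof in [BV08] follows their method. There, (i) takes a
Caccioppoli inequality, a second comparison and a covering. Part (ii)
is split into the cases $d=0$, $0<d<2$ and $d=2$, each with its own
barrier, and it quotes the Sobolev inequality of $\He^n$, two
recursion lemmata and a construction from [V04]. Barriers also
underlie the Euclidean proofs in [FV08], [SV12], [DFV18], [SZ25] and
[GL26], which extend [CC95] in other directions. For quadratic wells
the barrier stays above $-1$, and its tail produces error terms which
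the iteration has to absorb.

The closest earlier argument is in the appendix of Cesaroni, Muratov
and Novaga [CMN15]. The idea of replacing the barrier by a cut-off,
used together with the Modica-Mortola inequality [MM77], is due to
them. They work in Euclidean space with smooth nondegenerate wells,
allow a forcing term, and estimate $L^2$ averages rather than
measures of level sets.

Three observations make the proof below short and give it the full
range of Theorem~\ref{main}.
\begin{itemize}
\item All that is needed about the shape of the well is one pointwise
inequality, \eqref{well}. After it, $d$ never appears again, $F$ is
never differentiated, and any level $\theta$ is treated directly.
\item If $1+u$ is split by a sine and a cosine, the cross terms in
the Dirichlet energy cancel. Using one piece as a competitor then
bounds the energy of the other, with nothing to absorb. This one
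comparison proves (i) and is the only use of minimality in (ii).
\item The sum $\cM(r)$ of volume and potential energy in $\BB_r$ is
such that $\cM^{1/Q}$ gains a fixed amount when $r$ increases by one.
Summing these gains replaces the recursion lemmata.
\end{itemize}
The tools are classical. The cancellation is the IMS localization
formula for Schr\"odinger operators (see \S3.1 of [CFKS87]). Adding
volume and potential energy goes back to [CC95]. Lemma~\ref{average},
which we prove in full, is the averaging argument of Coulhon and
Saloff-Coste [CS93].

\section{Proof of Theorem \ref{main}[{\rm i}]}

Left translations preserve the hypotheses, so from now on $\xi_0=0$.
Fix $\theta_0\in(0,1)$ and $|\theta|\leq\theta_0$; for part (i), take
$\theta_0=1/2$ and $\theta=0$. The letter $C$ denotes positive
constants depending only on $\theta_0$ and the structural constants.

Let $G(\xi,s)=F(\xi,s)+\chi_{[\theta,1]}(s)$. We claim that
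\begin{equation}\label{well}
(1+s)^2+F(\xi,s')\leq C\,G(\xi,s)
\qquad\mbox{for }-1\leq s'\leq s\leq1 .
\end{equation}
This is trivial for $s=-1$. Put $\lambda=\min\{\ell,1-\ell\}$. If
$0<1+s<\lambda$, then $(1+s)^2\leq(1+s)^d\leq CF(\xi,s)$. Moreover
$F(\xi,s')\leq CF(\xi,s)$, by monotonicity if $d>0$, and because
$F(\xi,s')\leq C$ and $F(\xi,s)\geq1/C$ if $d=0$. If
$1+s\geq\lambda$, then either $s\geq\theta$ or
$|s|\leq\max\{1-\lambda,\theta_0\}$. Hence $G(\xi,s)\geq1/C$, while
the left side of \eqref{well} is bounded. This proves the claim.

For $\BB_r\subseteq\Omega$, set
$$ \cV(r)=\big|\BB_r\cap\{u\geq\theta\}\big|,\qquad
\cA(r)=\int_{\BB_r}F(\xi,u), $$
$$ \cM(r)=\cV(r)+\cA(r)=\int_{\BB_r}G(\xi,u). $$

\begin{lemma}\label{compare}
Let $r,\delta>0$ and $\BB_{r+\delta}\subseteq\Omega$. There is
$w\in S^{1,2}(\He^n)$, with $w=1+u$ in $\BB_r$, $0\leq w\leq1+u$ in
$\BB_{r+\delta}$ and $w=0$ elsewhere, such that
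\begin{equation}\label{key}
\int_{\He^n}|\gra w|^2+\cA(r)
\leq C(1+\delta^{-2})\big(\cM(r+\delta)-\cM(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Define
$$ \phi=\frac\pi2\min\Big\{1,\frac{(\rho-r)_+}{\delta}\Big\},\qquad
w=(1+u)\cos\phi,\qquad \sigma=(1+u)\sin\phi-1, $$
and extend $w$ by zero outside $\Omega$. Expanding the squares gives
\begin{equation}\label{ims}
|\gra w|^2+|\gra\sigma|^2=|\gra u|^2+(1+u)^2|\gra\phi|^2 .
\end{equation}
Since $\sigma=u$ outside the compact set $\BB_{r+\delta}$, minimality
gives $\cF_{\BB_{r+\delta}}(u)\leq\cF_{\BB_{r+\delta}}(\sigma)$. By
\eqref{ims}, this says exactly that
$$ \int_{\BB_{r+\delta}}|\gra w|^2+F(\xi,u)\;\leq\;
\int_{\BB_{r+\delta}}(1+u)^2|\gra\phi|^2+F(\xi,\sigma). $$
The integrand on the right vanishes a.e.\ in $\BB_r$, where $\phi=0$
and $\sigma=-1$. In $\BB_{r+\delta}\setminus\BB_r$ it is at most
$C(1+\delta^{-2})\,G(\xi,u)$ by \eqref{well}, because
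$|\gra\phi|\leq\pi/(2\delta)$ and $-1\leq\sigma\leq u$.
\end{proof}

The left side of \eqref{key} is at least $\cF_{\BB_r}(u)$. As $G$ is
bounded, for $r\geq1$ we obtain
$$ \cF_{\BB_r}(u)\leq C(1+\delta^{-2})\big((r+\delta)^Q-r^Q\big)
\leq c\,r^{Q-1}, $$
which is part (i). \qed

\section{Proof of Theorem \ref{main}[{\rm ii}]}

We need one inequality on the group.

\begin{lemma}\label{average}
If $f\in S^{1,1}(\He^n)$ and $f\geq0$, then
$$ \big|\{f\geq1\}\big|\leq C\,\|f\|_1^{1/Q}\,\|\gra f\|_1 . $$
\end{lemma}

\begin{proof}
Let $N(\zeta)=\int_{\He^n}|f(\xi\circ\zeta)-f(\xi)|\,d\xi$. By the
invariance of the measure, $N(\zeta\circ\zeta')\leq
N(\zeta)+N(\zeta')$. By \eqref{flow} and smooth approximation,
$N(h,0)\leq|h|\,\|\gra f\|_1$ for $h\in\R^{2n}$. For
$a=(\alpha e_1,0,0)$ and $b=(0,\beta e_1,0)$ we have
$$ (z,0)\circ a\circ b\circ a^{-1}\circ b^{-1}=(z,-4\alpha\beta). $$
Every $\zeta=(z,t)$ has this form with
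$|\alpha|=|\beta|=\sqrt{|t|}/2$. Therefore
$$ N(\zeta)\leq\big(|z|+2\sqrt{|t|}\,\big)\|\gra f\|_1
\leq3\rho(\zeta)\,\|\gra f\|_1 . $$
We may assume $\|f\|_1>0$. Choose $R$ with $|\BB_R|=2\|f\|_1$. If
$f(\xi)\geq1$, then
$$ \int_{\BB_R}|f(\xi\circ\zeta)-f(\xi)|\,d\zeta
\geq|\BB_R|-\|f\|_1=\tfrac12|\BB_R| . $$
Integrating over these $\xi$ gives
$|\{f\geq1\}|\leq2\sup_{\BB_R}N\leq6R\,\|\gra f\|_1$, and
$R=(2\|f\|_1/|\BB_1|)^{1/Q}$.
\end{proof}

It is enough to prove (ii) for $\{u\geq\theta\}$. The other claim
follows on replacing $u$, $\theta$ and $F(\xi,s)$ by $-u$, $-\theta$
and $F(\xi,-s)$.

Let $r\geq K$ and $\BB_{r+1}\subseteq\Omega$, and write
$$ m=\cM^{1/Q},\qquad D=\cM(r+1)-\cM(r). $$
Take $w$ from Lemma~\ref{compare} with $\delta=1$, and set
$$ f=\Big(\min\Big\{1,\frac{w}{1+\theta}\Big\}\Big)^2 . $$
Then $f=1$ on $\BB_r\cap\{u\geq\theta\}$. By \eqref{well} we have
$w^2\leq C\,G(\xi,u)$ in $\BB_{r+1}$, so $\|f\|_1\leq C\cM(r+1)$. At
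the points of $\BB_r$ where $w<1+\theta$ we have $u<\theta$, and so
$G(\xi,u)=F(\xi,u)$. Consequently, by \eqref{key},
\begin{align*}
\|\gra f\|_1
&=\frac1{(1+\theta)^2}\int_{\{w<1+\theta\}}2w\,|\gra w|
\leq C\int_{\{w<1+\theta\}}\big(|\gra w|^2+w^2\big)\\
&\leq C\Big(\int_{\He^n}|\gra w|^2+\cA(r)+D\Big)\leq CD .
\end{align*}
Lemma~\ref{average} now gives $\cV(r)\leq C\,m(r+1)\,D$. Also
$\cA(r)\leq CD$ by \eqref{key}, and $m(r+1)\geq\mu_0^{1/Q}$ by
\eqref{start}. Hence
$$ m(r+1)^Q=\cV(r)+\cA(r)+D
\leq C\big(1+\mu_0^{-1/Q}\big)\,m(r+1)\,D . $$
By the mean value theorem,
$D\leq Q\,m(r+1)^{Q-1}\big(m(r+1)-m(r)\big)$. The powers of $m(r+1)$
cancel, and we are left with
\begin{equation}\label{gain}
m(r+1)-m(r)\geq\kappa,
\end{equation}
where $\kappa>0$ depends only on $\mu_0$, $\theta_0$ and the
structural constants.

Finally, let $r\geq K+2$ and $\BB_r\subseteq\Omega$. Summing
\eqref{gain} over those radii $r-2,r-3,\dots$ which are at least $K$,
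we get $m(r-1)\geq\kappa(r-K-2)$. Part (i) with $\delta=1$ gives
$\cA(r-1)\leq Cr^{Q-1}$. Thus
$$ \cV(r)\geq\cM(r-1)-\cA(r-1)
\geq\kappa^Q(r-K-2)^Q-Cr^{Q-1}\geq\frac{\kappa^Q}2\,r^Q $$
for $r\geq r_0$, with $r_0$ depending only on $\kappa$, $K$ and the
structural constants. The proof of Theorem~\ref{main} is complete.
\qed

\begin{rem}
Only $r_0$ needs to depend on $K$ and $\mu_0$. Indeed, $\kappa$ does
not depend on $K$. One application of (ii) gives a radius $K'$ with
$\cV(K')\geq1$, and we may then apply (ii) again with $(K',1)$ in
place of $(K,\mu_0)$.
\end{rem}

\begin{rem}\label{smooth}
The definition of local minimizer printed in [BV08] mentions only
smooth $\varphi$, although the proofs there use Sobolev competitors.
Suppose, as in that paper, that $F(\xi,\cdot)$ is continuous in
$(-1,1)$. If it is continuous on $[-1,1]$, or if it vanishes outside
$(-1,1)$, then smooth perturbations suffice for our one comparison.
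This covers both model potentials. To see it, put
$\sigma_\e=\sigma+\e(1-\sin\phi)$, with $0<\e<1$ in the first case
and $\e<0$ in the second. For all but countably many such $\e$,
$F(\xi,\cdot)$ is continuous at $\sigma_\e(\xi)$ for a.e.\
$\xi\in\BB_{r+\delta}$. Approximate $\sigma_\e-u$, in $S^{1,2}$ and
a.e., by smooth functions supported in this ball. Dominated
convergence gives
$\cF_{\BB_{r+\delta}}(u)\leq\cF_{\BB_{r+\delta}}(\sigma_\e)$, and we
let $\e\to0$.

For general $F$, the theorem has to be read with Sobolev
perturbations. On a large bounded $\Omega$, take a $C^2$ function
$u=u(x_1)$ which agrees with no smooth function on a set of positive
measure, and which is so small that $u$ and $g=u-u''$ have values in
$[-1/2,1/2]$. Let $F(\xi,\pm1)=0$ and
$F(\xi,s)=1+\min\{1,(s-g(x_1))^2\}$ otherwise; this is admissible
with $d=0$. For smooth $\varphi$, the set $\{u+\varphi=\pm1\}$ is
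null. Truncation at $\pm1/2$ and convexity then show that $u$ is
minimal under smooth compactly supported perturbations. Yet
$\cF_{\BB_r}(u)\geq|\BB_r|$, against (i).
\end{rem}

\section*{References}

{\footnotesize
\begin{itemize}

\item[{[BV08]}] Birindelli, I.; Valdinoci, E. -- {\em The
Ginzburg-Landau equation in the Heisenberg group}, Commun. Contemp.
Math. 10 (2008), 671--719; arXiv:math/0601248.

\item[{[CC95]}] Caffarelli, L. A.; C\'ordoba, A. -- {\em Uniform
convergence of a singular perturbation problem}, Comm. Pure Appl.
Math. 48 (1995), 1--12.

\item[{[CMN15]}] Cesaroni, A.; Muratov, C. B.; Novaga, M. -- {\em
Front propagation in geometric and phase field models of stratified
media}, Arch. Ration. Mech. Anal. 216 (2015), 153--191;
arXiv:1310.2673.

\item[{[CS93]}] Coulhon, T.; Saloff-Coste, L. -- {\em
Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat.
Iberoamericana 9 (1993), 293--314.

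\item[{[CFKS87]}] Cycon, H. L.; Froese, R. G.; Kirsch, W.; Simon, B.
-- {\em Schr\"odinger operators, with application to quantum
mechanics and global geometry}, Springer, Berlin, 1987.

\item[{[DFV18]}] Dipierro, S.; Farina, A.; Valdinoci, E. -- {\em
Density estimates for degenerate double-well potentials}, SIAM J.
Math. Anal. 50 (2018); arXiv:1709.08888.

\item[{[FV08]}] Farina, A.; Valdinoci, E. -- {\em Geometry of
quasiminimal phase transitions}, Calc. Var. Partial Differential
Equations 33 (2008), 1--35.

\item[{[GL26]}] Gravina, G.; Leoni, G. -- {\em Density estimates for
heterogeneous double-well potentials}, preprint (2026),
arXiv:2612.43949.

\item[{[MM77]}] Modica, L.; Mortola, S. -- {\em Un esempio di
$\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) 14 (1977),
285--299.

\item[{[SZ25]}] Savin, O.; Zhang, C. -- {\em Density estimates for
Ginzburg-Landau energies with degenerate double-well potentials},
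preprint (2025), arXiv:2506.17000.

\item[{[SV12]}] Sire, Y.; Valdinoci, E. -- {\em Density estimates for
phase transitions with a trace}, Interfaces Free Bound. 14 (2012),
153--165.

\item[{[V04]}] Valdinoci, E. -- {\em Plane-like minimizers in
periodic media: jet flows and Ginzburg-Landau-type functionals}, J.
Reine Angew. Math. 574 (2004), 147--185.

\end{itemize}
}

\end{document}
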